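\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left\vert #1\right\rangle}
\newcommand{\bra}[1]{\left\langle #1\right\vert}

\begin{document}

\title{Time-optimal $n$-qubit phase gates for Grover's algorithm using superconducting quantum interference devices in cavity-QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the $n$-qubit phase gate of Grover's algorithm can be performed with $n$ four-level superconducting quantum interference devices (SQUIDs) that share one resonator mode and are driven by fast classical pulses. For any fixed error and coupling constants of order $g$, the shortest operation time is $\Theta(\log n/(g\sqrt n))$. We give an explicit scheme and a matching lower bound that holds for every pulse sequence. We also give a scheme of duration $O(\log n/(gn^{1/6}))$ that is exact in the limit of fast pulses, and so lets the search succeed with certainty. Both gates become faster as the register grows. They need no additional SQUIDs, measurements, level tuning, or identical coupling constants.
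\end{abstract}

\maketitle

\section{INTRODUCTION}

Grover's algorithm finds a marked item among $N=2^n$ in $O(\sqrt N)$ iterations, whereas a classical search needs of order $N$ trials \cite{grover}. Each iteration consists of single-qubit gates and two $n$-qubit phase gates. The duration of the phase gate therefore sets the duration of the search.

Small searches have been demonstrated with NMR \cite{chuang} and superconducting circuits \cite{dicarlo}. Waseem \textit{et al.}~\cite{waseem} proposed a three-qubit search with four-level SQUIDs in a resonator. Their phase gate takes about $12\pi/g$, where $g$ is the SQUID-resonator coupling. For $n$ qubits, passing a photon from one SQUID to the next takes a time $O(n/g)$ \cite{yanghan}. Collective cavity gates are also known \cite{borregaard,jandura}, but their durations do not decrease with $n$. Exact circuits made of global Ising gates take times $O(\sqrt n/g)$ \cite{groenland} and $O(\log^*n/g)$ \cite{hoyer,bravyi} when run through one mode. Approximate gates that speed up with $n$ were found recently in a different setting, in which the qubits have direct, programmable all-to-all couplings \cite{yin,shou}.

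Our aim is to find the shortest time for the $n$-qubit phase gate in the cavity system itself. We show that error $\epsilon$ is reached in a time $O(\log(1/\epsilon)\log(n/\epsilon)/(g\sqrt n))$, and that for fixed $\epsilon$ no scheme is faster by more than a constant factor. A complete search uses exponentially many gates and so calls for exponentially small errors. For this purpose we give a second scheme, whose time $O(\log n/(gn^{1/6}))$ does not depend on $\epsilon$. To our knowledge it is the first exact $n$-qubit phase gate whose duration tends to zero with $n$, in either setting.

Both schemes use only the resonant SQUID-cavity interaction and classical pulses. The spare levels of the SQUIDs serve as an amplifier that strengthens the influence of one qubit on the field. The results concern the scaling with $n$, and we have not optimized the constants. We also bound the effects of finite pulses, level decay, and cavity decay.

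\section{GROVER'S ALGORITHM}

The $n$-qubit phase gate is
\begin{equation}
Q_\Phi=I+(e^{i\Phi}-1)\ket{1\cdots1}\bra{1\cdots1}.
\end{equation}
Flipping suitable qubits before and after $Q_\Phi$ gives $C_y=I+(e^{i\Phi}-1)\ket y\bra y$ for any string $y$. The search has three parts.

\textit{Part 1} (\textbf{W}): The Walsh-Hadamard transformation $W$ turns $\ket{0\cdots0}$ into the uniform superposition.

\textit{Part 2} (\textbf{C}): The oracle $C_y$ shifts the phase of the marked state $\ket y$.

\textit{Part 3} (\textbf{D}): The operator $D=WC_{0\cdots0}W$ shifts the phase of the uniform superposition.

The usual algorithm has $\Phi=\pi$. Long \cite{long} showed that for any integer $K\ge\pi\sqrt N/4$, the choice
\begin{equation}
\Phi=2\arcsin\Big(\sqrt N\sin\frac{\pi}{4K+2}\Big) \label{long}
\end{equation}
makes $(DC_y)^KW\ket{0\cdots0}$ equal to $\ket y$ up to a phase. We therefore construct $Q_\Phi$ for arbitrary $\Phi$.

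\section{Basic Theory}

We consider $n$ four-level SQUIDs whose $\ket2\leftrightarrow\ket3$ transitions are resonant with one cavity mode. In the interaction picture, with $\hbar=1$,
\begin{equation}
H=\sum_{j=1}^nH_j,\qquad H_j=g_j\big(a^\dagger\ket2_j\!\bra3+{\rm H.c.}\big). \label{H}
\end{equation}
The couplings $g_j>0$ are known but may differ. We write $g=\min_jg_j$ and $\bar g^2=\sum_jg_j^2/n$. Resonant pulses on the transitions $0\leftrightarrow2$, $0\leftrightarrow3$, $1\leftrightarrow2$, and $1\leftrightarrow3$ generate every unitary operation on one SQUID. As in Ref.~\cite{waseem}, we neglect $H$ during the pulses. We return to this point in Sec.~V.

A scheme is a finite sequence of pulses separated by intervals of evolution under $H$. Its operation time is the sum of these intervals. A scheme $U$ has error at most $\epsilon$ if, apart from a fixed overall phase,
\begin{equation}
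\big\Vert U\ket\psi\ket0_c-Q_\Phi\ket\psi\ket0_c\big\Vert\le\epsilon \label{err}
\end{equation}
for every state $\ket\psi$ of the logical levels $\ket0,\ket1$. Here $\ket0_c$ is the cavity vacuum. We denote by $\tau(n,\epsilon)$ the infimum of the operation times of such schemes. The symbol $\log$ means $\log_2$.

We regard level $\ket{d+2b}$, with $d,b\in\{0,1\}$, as the product of a data qubit $\ket d$ and a spare qubit $\ket b$. There are thus $2n$ qubits, with Pauli operators $X_\mu,Y_\mu,Z_\mu$, and the spare qubits start in $\ket0$. Four elementary operations will be needed.

\textit{Kicks.} Let $q=(e^{i\varphi}a^\dagger+e^{-i\varphi}a)/\sqrt2$. The phases $\varphi=0$ and $\pi/2$ give quadratures $x$ and $p$, with $[x,p]=i$. A kick of size $\lambda$ is an operation
\begin{equation}
\exp\Big(iq\sum_\mu c_\mu\sigma_\mu\Big),\qquad |c_\mu|\le\lambda, \label{kick}
\end{equation}
where $\sigma_\mu$ is any Pauli operator of qubit $\mu$.

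Kicks follow from a pulsed form of the strong-driving method \cite{solano}. Pulses before and after an interval replace $\ket2_j\!\bra3$ in Eq.~(\ref{H}) by $e^{i\varphi}\ket v_j\!\bra{v'}$, for any orthonormal pair $v,v'$ of SQUID $j$. We alternate rapidly between $(v,v')$ and $(v',v)$. By Trotter's formula the evolution converges, at fixed total time, to that under
\begin{equation}
\bar H=\frac q{\sqrt2}\sum_jg_jP_j,\qquad P_j=\ket v_j\!\bra{v'}+\ket{v'}_j\!\bra v. \label{Hbar}
\end{equation}
Here $P_j$ is any Hermitian operator with eigenvalues $1,-1,0,0$. A Pauli operator of the data qubit and one of the spare qubit each split into two such operators, and the four can be chosen to commute. We give each of the four a slot of length $\sqrt2\lambda/g$. Reversing the sign of $P_j$ for part of a slot adjusts its coefficient to any value in $[-\lambda,\lambda]$. A kick of size $\lambda$ thus takes a time $4\sqrt2\lambda/g$.

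We call the sum of the sizes of the kicks in a sequence its \textit{cost}, so that the operation time is $4\sqrt2/g$ times the cost. The inverse sequence has the same cost. We call a construction \textit{exact} if it has no error when the kicks are ideal. Its actual error can then be made as small as desired without increasing the operation time.

\textit{Loops.} Let $A$ and $B$ be sums of the form $\sum c_\mu\sigma_\mu$, with $|c_\mu|\le1$, over disjoint sets of qubits. The standard phase-space loop \cite{ms} is
\begin{equation}
e^{i\lambda Ax}e^{i\lambda Bp}e^{-i\lambda Ax}e^{-i\lambda Bp}=e^{-i\lambda^2AB}. \label{loop}
\end{equation}
Hence $e^{i\theta AB}$ is obtained exactly at cost $4\sqrt{|\theta|}$.

\textit{Polynomial responses.} We use the following theorem of quantum signal processing \cite{motlagh}. Let $F(\vartheta)=\sum_{|k|\le d}f_ke^{ik\vartheta}$ satisfy $|F|\le1$ for real $\vartheta$. Then there are $R_0,\dots,R_{2d}\in SU(2)$ such that
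\begin{equation}
U_F(\vartheta)=R_{2d}e^{i\vartheta Z/2}\cdots R_1e^{i\vartheta Z/2}R_0
\quad\text{obeys}\quad\bra0U_F(\vartheta)\ket0=F(\vartheta). \label{qsp}
\end{equation}
With $\vartheta=\lambda q$, each factor $e^{i\vartheta Z/2}$ is a kick of size $\lambda/2$. Any number of qubits can therefore undergo $U_F(\lambda q)$ simultaneously, each with its own $F$, at total cost $d\lambda$.

To bound errors we use the fact that a Gaussian variable $\xi$, with any mean, satisfies
\begin{equation}
\langle\xi^{2r}\rangle\le(2r-1)!!\,\langle\xi^2\rangle^r\le\big(r\langle\xi^2\rangle\big)^r. \label{gauss}
\end{equation}
The first inequality holds term by term in the binomial expansion about the mean. The second is the inequality of arithmetic and geometric means.

\textit{Shears.} We now produce $e^{isq^2}$, with $0<|s|\le1$, using $h$ spare qubits in the state $\ket0$, which we call helpers. For every integer $r\ge1$ there is a sequence that acts on a Gaussian cavity state with
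\begin{equation}
\text{cost}\le28\sqrt{r/h},\qquad(\text{error})^2\le2h\Big(\frac{75\langle q^2\rangle}{h}\Big)^r. \label{shear}
\end{equation}
The error is the norm distance from the sheared state with all helpers back in $\ket0$. It falls exponentially with $r$ while the cost grows only as $\sqrt r$, and this is what makes the optimal time attainable.

To prove Eq.~(\ref{shear}), put $b={\rm sgn}(s)\,r/15$ and $w=\sin^2(\vartheta/2)$. For $|\vartheta|\le\pi$ we have $\vartheta^2=4\arcsin^2\sqrt w$. This is a power series in $w$ with nonnegative coefficients that sum to $\pi^2$. The coefficients of $e^{ib\vartheta^2}$ as a series in $w$ therefore have absolute sum at most $e^{\pi^2r/15}\le2^r$. If $E(w)$ is the sum of its terms of degree less than $r$, then
\begin{equation}
|E(w)-e^{ib\vartheta^2}|\le(2w)^r,\qquad|E(w)|\le1+(2w)^r. \label{trunc}
\end{equation}
To bring the modulus below one, we define
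\begin{equation}
F=\chi E,\qquad\chi=\sum_{k<r}\omega_k,\qquad\omega_k=\binom{6r}{k}w^k(1-w)^{6r-k}.
\end{equation}
For $k<r$ we have
\begin{equation}
\binom{6r}{k+r}\Big/\binom{6r}{k}=\prod_{l=1}^r\frac{6r-k-l+1}{k+l}\ge2^r,
\end{equation}
so $\omega_{k+r}\ge(2w)^r\omega_k$. Summing over $k<r$ gives $1-\chi\ge(2w)^r\chi$, and Eq.~(\ref{trunc}) then gives $|F|\le1$. The union bound for the binomial distribution gives $1-\chi\le\binom{6r}{r}w^r\le(6ew)^r$. Since $w\le\vartheta^2/4$,
\begin{equation}
|F(\vartheta)-e^{ib\vartheta^2}|\le(2w)^r+(6ew)^r\le(5\vartheta^2)^r. \label{Fbound}
\end{equation}
The final bound also holds for $|\vartheta|>\pi$, where it exceeds 2.

The trigonometric degree of $F$ is at most $7r$. We apply $U_F(\lambda q)$ to every helper, with $\lambda^2=15|s|/(hr)$, so that $hb\lambda^2=s$. The cost is $7r\lambda\le28\sqrt{r/h}$. At a given value of $q$, let $\zeta=e^{-ib\lambda^2q^2}F(\lambda q)$. The squared error at this value is
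\begin{equation}
2-2\,{\rm Re}\,\zeta^h\le2h|1-\zeta|\le2h(5\lambda^2q^2)^r.
\end{equation}
Averaging over $q$ with Eq.~(\ref{gauss}) proves Eq.~(\ref{shear}).

\section{Implementation of Grover's algorithm}

In this section we prove that there is an absolute constant $c$ such that, for all $n\ge3$, all $\Phi$, and $0<\epsilon\le1/2$,
\begin{align}
\tau(n,\epsilon)&\le c\,\frac{\log(1/\epsilon)\log(n/\epsilon)}{g\sqrt n}, \label{fast}\\
\tau(n,\epsilon)&\le c\,\frac{\log n}{g\,n^{1/6}}. \label{exact}
\end{align}
We may assume that $n$ is large. For bounded $n$, loops and a standard circuit \cite{barenco} give $Q_\Phi$ exactly at bounded cost. We take $h$ to be the power of two with $n/8<h\le n/4$.

\textit{Part 1} (\textbf{W}): This part needs only pulses on the individual SQUIDs.

\textit{Part 2} (\textbf{C}): Apart from pulses, the oracle is $Q_\Phi$. We first reduce $Q_\Phi$ to a few gates of the form
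\begin{equation}
V=\exp\Big(iZ_0\sum_\mu\alpha_\mu Z_\mu\Big),\qquad|\alpha_\mu|\le\pi, \label{V}
\end{equation}
in which one control qubit, labeled 0, rotates any set of targets. A single loop realizes $V$ at cost $O(1)$. We then give two faster realizations, which borrow at most $h+h^{1/3}$ spare qubits in the state $\ket0$.

\subsection{Reduction of the phase gate}

We divide the SQUIDs into two halves and reserve two spare qubits $b_1,b_2$. For each half, a \textit{test} should flip the corresponding $b_i$ if all data qubits in that half are 1, and otherwise do nothing. All workspace for a test is taken from the unreserved spare qubits of the other half. The test depends on an integer $m$ with $2\le m\le\lceil\log(n+1)\rceil$.

\textsl{Step 1.} In each SQUID of the tested half whose spare qubit is not reserved, apply a Hadamard gate to the spare qubit if the data qubit is 0. This is an operation on one SQUID. Let $k$ be the number of data qubits in the half that are 0, and $k'$ the number of its unreserved spare qubits that are now 1.

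\textsl{Step 2.} For each $l=0,\dots,m-1$, take a flag qubit in $\ket0$. Apply a Hadamard gate, the operation $\exp(i\pi2^{-l}k\ket1\bra1)$, and another Hadamard gate \cite{hoyer}. Treat $m$ further flags in the same way, with $k'$ in place of $k$. Each flag needs one gate $V$ and pulses.

\textsl{Step 3.} Flip $b_i$ if all $2m$ flags are 0. A ladder of Toffoli gates does this with $O(m)$ work qubits and $O(m)$ controlled-NOT gates \cite{barenco}. Up to pulses, a controlled-NOT is a gate $V$.

\textsl{Step 4.} Undo steps 2 and 1.

If $k=0$, then $k'=0$, all flags stay 0, and the test is perfect. If $k>0$, its error is at most $2\sqrt P$, where $P$ is the probability that all flags are 0 after step 2. Flag $l$ has amplitude $(1+e^{i\pi k/2^l})/2$ in $\ket0$, which vanishes when $k$ is an odd multiple of $2^l$. Thus all flags can be 0 only if $2^m$ divides both $k$ and $k'$. In particular, $P=0$ when $2^m>n$.

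For smaller $m$, suppose that $2^m$ divides $k>0$. Then $k'$ is the number of heads in $t\ge2^m-2\ge2^{m-1}$ fair coin tosses. A finite Fourier sum, with $\cos\theta\le e^{-\theta^2/2}$ for $|\theta|\le\pi/2$, gives
\begin{equation}
P\le2^{-m}\sum_{-2^{m-1}<j\le2^{m-1}}\cos^t\frac{\pi j}{2^m}\le2^{-m}+\sqrt{\frac2{\pi t}}\le2^{1-m/2}.
\end{equation}

To perform $Q_\Phi$, we test both halves, apply the phase $e^{i\Phi}$ if $b_1=b_2=1$, and repeat both tests to reset $b_1,b_2$. The error of a product of unitaries is at most the sum of their errors on the ideal intermediate states. Hence $O(m)$ gates $V$ give $Q_\Phi$ with error at most
\begin{equation}
8\sqrt2\,2^{-m/4}, \label{rederr}
\end{equation}
and with no error if $m=\lceil\log(n+1)\rceil$.

\subsection{Fast realization of $V$}

We realize $V$ with error at most $\eta<1$ at cost $O(L/\sqrt n)$, where $L=\lceil\log(4n/\eta)\rceil$. Let $J$ be the largest integer with $3000\cdot4^J\le h$, and $u$ the smallest integer with $4^u\ge5L$. If $u>J$, then $L$ is at least a constant times $n$, and a single loop is fast enough. We therefore assume $u\le J$.

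The field is squeezed by the product of four shears
\begin{equation}
S=e^{ip^2}e^{-ix^2/4}e^{-ip^2/2}e^{ix^2/2}.
\end{equation}
Applied from right to left, these factors transform the quadratures as
\begin{equation}
(x,p)\to(x,x+p)\to(2x+p,x+p)\to(2x+p,p/2)\to(2x,p/2). \label{four}
\end{equation}
For integer $l$ and $z\in\{0,\pm1\}$, define the Gaussian state $\ket{l,z}=S^le^{-iz2^up}\ket0_c$. It has
\begin{equation}
\langle x\rangle=z2^{l+u},\qquad{\rm Var}\,x=4^l/2,\qquad\langle p^2\rangle=4^{-l}/2. \label{moments}
\end{equation}

We call $\ket{l,z}\to\ket{l+1,z}$ round $l$, where $-J\le l<J-u$. Put
\begin{equation}
\nu_l=J+1-\max(l+u,-l).
\end{equation}
Then $1\le\nu_l\le J+1\le L$, and each value of $\nu_l$ occurs for at most two rounds. By Eqs.~(\ref{four}) and (\ref{moments}), each quadrature that is sheared in round $l$ has
\begin{equation}
\langle q^2\rangle\le5\big(\langle x^2\rangle+\langle p^2\rangle\big)\le40\cdot4^{J-\nu_l}\le\frac h{75}\,4^{-\nu_l}.
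\end{equation}
We perform these four shears with order $r=\lceil L/\nu_l\rceil$. By Eq.~(\ref{shear}), each has
\begin{equation}
\text{error}\le\sqrt{2h}\,2^{-L},\qquad\text{cost}\le28\sqrt{\frac{2L}{h\nu_l}}. \label{round}
\end{equation}
By unitarity, the inverse sequence has the same error when it acts on the ideal output. The gate is now carried out as follows.

\textsl{Step 1.} Run rounds $-1,\dots,-J$ backward. This squeezes the vacuum $\ket{0,0}$ to $\ket{-J,0}$.

\textsl{Step 2.} Apply the kick $\exp(-i2^{u-J}Z_0p)$, of cost $O(\sqrt{L/n})$. If $Z_0=z=\pm1$, the field is now in $\ket{-J,z}$.

\textsl{Step 3.} Run rounds $-J,\dots,J-u-1$ forward. The variable $\vartheta=\pi x/2^{J+1}$ then has mean $z\pi/2$ and variance $\pi^2/(8\cdot4^u)\le1/(4L)$.

\textsl{Step 4.} Let the field rotate all targets. Put $r=2L$ and $w=(1-\sin\vartheta)/2$, and apply $U_{F_\mu}(\vartheta)$ to target $\mu$, where
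\begin{equation}
F_\mu=\chi'e^{i\alpha_\mu}+(1-\chi')e^{-i\alpha_\mu},\qquad
\chi'=\sum_{k<r}\binom{2r-1}{k}w^k(1-w)^{2r-1-k}.
\end{equation}
We have $|F_\mu|\le1$, and the degree is at most $2r-1$. The cost is therefore $O(L/\sqrt n)$.

\textsl{Step 5.} Undo steps 3, 2, and 1.

To bound the error of step 4, note that $w\le(\vartheta-\pi/2)^2/4$ and $1-\chi'\le\binom{2r-1}{r}w^r\le(4w)^r/2$. The substitution $\vartheta\to-\vartheta$ exchanges $\chi'$ and $1-\chi'$. For both signs of $z$, therefore, $|F_\mu-e^{iz\alpha_\mu}|\le(\vartheta-z\pi/2)^{2r}$. Since $U_{F_\mu}$ and $e^{iz\alpha_\mu Z}$ both lie in $SU(2)$,
\begin{equation}
\Vert U_{F_\mu}(\vartheta)-e^{iz\alpha_\mu Z}\Vert^2=2-2\,{\rm Re}(e^{-iz\alpha_\mu}F_\mu)\le2(\vartheta-z\pi/2)^{2r}.
\end{equation}
By Eq.~(\ref{gauss}), the average of the right side is at most $2\cdot2^{-2L}$. There are at most $2n$ targets, so step 4 applies $V$ and leaves the field unchanged, up to an error $3n2^{-L}$.

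The five steps contain at most $24J$ shears. The sectors $z=\pm1$ are orthogonal and are never mixed. The total error for any input is thus at most
\begin{equation}
\big(24J\sqrt{2h}+3n\big)2^{-L}\le4n2^{-L}\le\eta.
\end{equation}
By Eq.~(\ref{round}), the shears together cost at most a constant times
\begin{equation}
\sqrt{L/h}\,\sum_{\nu=1}^{J+1}\nu^{-1/2}\le2\sqrt{L(J+1)/h}=O(L/\sqrt n).
\end{equation}
The whole of $V$ therefore costs $O(L/\sqrt n)$.

We now take $m$ to be the smaller of $\lceil4\log(34/\epsilon)\rceil$ and $\lceil\log(n+1)\rceil$. By Eq.~(\ref{rederr}), the reduction contributes an error of at most $\epsilon/3$. We share a further $\epsilon/3$ among the $O(m)$ gates $V$, which makes $L=O(\log(n/\epsilon))$. The last $\epsilon/3$ is left for the approximation of the kicks. This proves Eq.~(\ref{fast}).

\subsection{Exact realization of $V$}

Here we copy the value $z$ of $Z_0$ onto spare qubits, doubling the number of copies at each stage. We use an identity for Pauli matrices. For $0\le\alpha\le\pi/4$ and $0\le\beta<\pi/2$,
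\begin{gather}
e^{-i\beta'Y}e^{i\alpha X}e^{i\beta Y}e^{-i\alpha X}e^{-i\beta'Y}=e^{-i\gamma Z}, \label{five}\\
\sin\gamma=\sin\beta\sin2\alpha,\qquad\tan2\beta'=\tan\beta\cos2\alpha, \notag
\end{gather}
with $\gamma$ and $2\beta'$ in $[0,\beta]$. Indeed, the middle three factors multiply to
\begin{equation}
\cos\beta+i\sin\beta\,(Y\cos2\alpha-Z\sin2\alpha)=e^{2i\beta'Y}\cos\gamma-iZ\sin\gamma.
\end{equation}
The outer factors cancel $e^{2i\beta'Y}$ and leave $Z$ unchanged.

\textsl{Step 1.} Suppose that $M\le h^{1/3}$ qubits carry the value $z$, where $M$ is a power of two. Initially $M=1$. Take $M$ new qubits $k=1,\dots,M$ in $\ket0$, and assign a separate group of $h/M$ helpers to each. Let $\mathcal Y_k$ be the sum of $Y$ over group $k$, and $\mathcal X$ the sum of $X$ over all helpers.

The sum of $Z$ over the existing copies equals $Mz$. One loop therefore gives $e^{\pm i\alpha z\mathcal X}$ at cost $4\sqrt{\alpha/M}$. Next we couple each new qubit to its own group through the single mode. Let $(s_{lk})$ be an $M\times M$ Hadamard matrix, so that $s_{lk}=\pm1$ and $\sum_ls_{lk}s_{lk'}=M\delta_{kk'}$. Then
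\begin{equation}
\exp\Big(i\beta\sum_kZ_k\mathcal Y_k\Big)=\prod_{l=1}^M\exp\Big[\frac{i\beta}M\Big(\sum_ks_{lk}Z_k\Big)\Big(\sum_{k'}s_{lk'}\mathcal Y_{k'}\Big)\Big]. \label{mux}
\end{equation}
The right side consists of $M$ commuting loops, of total cost $4\sqrt{M|\beta|}$.

For a helper in group $k$, the operators $zX$, $Z_kY$, and $zZ_kZ$ obey the Pauli algebra. Five operations of the two kinds above thus perform Eq.~(\ref{five}) on all helpers at once. Each helper returns exactly to $\ket0$ and contributes the phase $e^{-i\gamma zZ_k}$. We choose
\begin{equation}
\gamma=\frac{\pi M}{4h},\qquad\alpha=\frac\pi4\sqrt{\frac{M^3}h}.
\end{equation}
Group $k$ then produces $e^{-i\pi Z_0Z_k/4}$. Up to pulses, this is a controlled-NOT from qubit 0 to qubit $k$, so the number of copies doubles.

Since $\sin2\alpha\ge4\alpha/\pi$, the required $\beta$ satisfies $\sin\beta\le\pi/(4\sqrt{Mh})$. Hence it exists, and $\beta\le2/\sqrt{Mh}$. Each of the five operations therefore costs $O((M/h)^{1/4})$. We keep doubling until the number of copies is $M_*$, the largest power of two not exceeding $h^{1/3}$. The costs form a geometric series with sum $O((M_*/h)^{1/4})=O(n^{-1/6})$.

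\textsl{Step 2.} Apply one loop between the $M_*$ copies and the targets. This gives Eq.~(\ref{V}) at cost $4\sqrt{\pi/M_*}=O(n^{-1/6})$.

\textsl{Step 3.} Undo step 1.

Thus $V$ is realized exactly at cost $O(n^{-1/6})$. With $m=\lceil\log(n+1)\rceil$ the reduction is exact as well. This proves Eq.~(\ref{exact}).

\medskip
\textit{Part 3} (\textbf{D}): This part consists of one more gate $Q_\Phi$ and pulses. After $K=\lceil\pi\sqrt N/4\rceil$ iterations with the phase (\ref{long}), a measurement gives the marked state with failure probability at most $(2K\epsilon)^2$. With the exact realization, this probability tends to zero in the limit of fast pulses. The total search time stays $O(\sqrt N\log n/(gn^{1/6}))$.

\section{Imperfections in implementation}

We first bound the photon number $\hat n=a^\dagger a$. Both $H$ and $\bar H$ have the form $a^\dagger O+aO^\dagger$, with $\Vert O\Vert\le\Lambda=\sum_jg_j$. Let $\rho=\langle(\hat n+1)^2\rangle$. The relation $[a,(\hat n+1)^2]=(2\hat n+3)a$ and the Cauchy-Schwarz inequality give $|\dot\rho|\le6\Lambda\rho^{3/4}$. Pulses do not change $\rho$, so a state that starts from the cavity vacuum obeys
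\begin{equation}
\Vert(\hat n+1)\psi(t)\Vert\le(1+3\Lambda t/2)^2. \label{photon}
\end{equation}

Suppose that the alternation leading to Eq.~(\ref{Hbar}) uses intervals of length at most $\delta t$. By Taylor's formula, a pair of intervals differs from evolution under $\bar H$ by $O(\delta t^2\Lambda^2\Vert(\hat n+1)\psi\Vert)$. Over an operation time $T$ these errors add up to $O(T\delta t\,\Lambda^2(1+\Lambda T)^2)$. Similarly, the action of $H$ during a layer of pulses of Rabi frequency $\Omega$ causes an error $O(\Lambda(1+\Lambda T)/\Omega)$. For comparable couplings, it therefore suffices that the number of pulses and $\Omega/g$ be polynomial in $n$ and $1/\epsilon$. These estimates are made within the rotating-wave model (\ref{H}). In a real device the level spacings limit $\Omega$, and with it the attainable accuracy.

Next we include cavity decay at rate $\kappa$ and SQUID decay through jump operators $L_k$, with total rate at most $\Gamma$ per SQUID. If no jump occurs, the system evolves under
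\begin{equation}
H_{\rm cond}=H-\frac i2\mathcal K,\qquad\mathcal K=\kappa\hat n+\sum_kL_k^\dagger L_k.
\end{equation}
This evolution does not increase norms. By Duhamel's formula, its unnormalized final state lies within $\frac12\int_0^T\Vert\mathcal K\psi(t)\Vert dt$ of the lossless one. Histories with jumps can only add to the fidelity $\mathcal F$ with the desired output. Hence Eq.~(\ref{photon}) gives
\begin{equation}
\mathcal F\ge1-2\epsilon-T\big[n\Gamma+\kappa(1+3\Lambda T/2)^2\big].
\end{equation}

For the fast scheme, with fixed $\epsilon$ and comparable couplings, the last term is $O(\sqrt n\,(\Gamma\log n+\kappa\log^3n)/g)$. The contribution of the SQUIDs grows as $\sqrt n\log n$, compared with $n$ for a gate of duration $1/g$. Our schemes do, however, use many photons and populate level $\ket3$ in many SQUIDs. If only that level and the cavity decay, a slower single-photon scheme may have the higher fidelity.

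\section{DISCUSSION AND CONCLUSION}

We now show that the operation time (\ref{fast}) is optimal in its dependence on $n$. For $\Phi=\pi$ and $\epsilon\le1/2$,
\begin{equation}
\tau(n,\epsilon)\ge\frac{\ln(n/2)}{\bar g\sqrt{2n}}. \label{lower}
\end{equation}
The proof is of Lieb-Robinson type \cite{junemann,chen} and places no limit on the photon number. All operators below act on states with finitely many photons, a dense set that is preserved by the pulses and by evolution under $H$.

Number the SQUIDs so that $g_1,g_2$ are the two smallest couplings. Then $g_1g_2\le\bar g^2$. Let $U(t)$ be the evolution under any scheme, and write $O(t)=U^\dagger(t)OU(t)$. Let $B$ exchange levels $\ket0$ and $\ket1$ of SQUID 2 and leave its other levels unchanged. Introduce an idle four-level system $R$, and let $\Pi_j$ swap $R$ with SQUID $j$. Define
\begin{equation}
c_j(t)=\Vert[\Pi_j(t),B]\Vert,\qquad c_a(t)=\Vert[a(t),B]\Vert.
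\end{equation}
For unit vectors $v,v'$, the operator $\ket v_j\!\bra{v'}$ equals ${}_R\!\bra{v'}\Pi_j\ket v_R$. At time $t$, its commutator with $B$ therefore has norm at most $c_j(t)$. Pulses do not affect $a$, and between pulses $\dot a=-i\sum_jg_j\ket2_j\!\bra3$. Hence
\begin{equation}
c_a(t)\le\int_0^t\sum_jg_jc_j(t')\,dt'. \label{ca}
\end{equation}

For a given $j$, let $H_R=\Pi_jH_j\Pi_j$ be the same coupling acting on $R$. Between pulses we have $\dot\Pi_j=i[H_j,\Pi_j]=-i[H_R,\Pi_j]$. The commutator $f=[\Pi_j(t),B]$ then obeys
\begin{equation}
\dot f=-i[H_R(t),f]-i\big[[H_R(t),B],\Pi_j(t)\big].
\end{equation}
The first term generates conjugation by the unitary $U^\dagger(t)e^{-i(H+H_R)(t-t_0)}U(t_0)$, where $t_0$ is the start of the interval. It does not change $\Vert f\Vert$. Operators of $R$ do not evolve and commute with $B$, so $\Vert[H_R(t),B]\Vert=g_jc_a(t)$. A pulse on SQUID $j$ changes $\Pi_j$ in the same way as a unitary conjugation on $R$, which leaves $c_j$ unchanged. Therefore
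\begin{equation}
c_j(t)\le2g_j\,\xi(t)\quad(j\ne2),\qquad\xi(t)=\int_0^tc_a(t')\,dt'. \label{cj}
\end{equation}

Using $c_2\le2$ in Eq.~(\ref{ca}), we get $\dot\xi\le\int_0^t(2g_2+2n\bar g^2\xi)\,dt'$. Iterating this inequality gives
\begin{equation}
\xi(t)\le\frac{g_2}{n\bar g^2}\big[\cosh(\bar g\sqrt{2n}\,t)-1\big],\qquad\text{and so}\qquad c_1(t)\le\frac1n\,e^{\bar g\sqrt{2n}\,t}. \label{growth}
\end{equation}

Now take $\ket\psi=\ket+\ket0\ket{1\cdots1}\ket0_c$ and $A=\ket+_1\!\bra+$, where $\ket\pm=(\ket0\pm\ket1)/\sqrt2$. The gate $Q_\pi$ leaves SQUID 1 in $\ket+$ for the input $\ket\psi$, and in $\ket-$ for the input $B\ket\psi$. If a scheme of duration $T$ satisfies Eq.~(\ref{err}), then
\begin{equation}
c_1(T)\ge\Vert[A(T),B]\Vert\ge\bra\psi A(T)-BA(T)B\ket\psi\ge1-2\epsilon^2\ge\tfrac12.
\end{equation}
With Eq.~(\ref{growth}), this proves Eq.~(\ref{lower}). For $\Phi=\pi$, fixed $\epsilon$, and bounded $\bar g/g$, we conclude that
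\begin{equation}
\tau(n,\epsilon)=\Theta\Big(\frac{\log n}{g\sqrt n}\Big).
\end{equation}

The closest earlier work is that of Yin \cite{yin} on directly coupled qubits. In units of the inverse pair coupling, he obtained an approximate Toffoli gate in time $n^{-1+\delta}$ for any $\delta>0$, with a proof that requires many-body couplings. Shou \textit{et al.}~\cite{shou} then achieved GHZ encoding with fidelity $1-o(1)$ in the optimal time $O(\log n/n)$, using pair couplings only. The plan of Sec.~IV\,B, which is to squeeze, displace, amplify, and read out with a flat response, follows Ref.~\cite{yin} and parametric amplification in ion traps \cite{burd}. In our system there is neither a direct coupling nor a parametric drive. Qubits are known to induce nonlinear phases on an oscillator \cite{park}. The new ingredient is the collective shear (\ref{shear}), with its order adjusted from round to round, which gives the optimal time together with an arbitrarily small error.

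Yin also found an exact two-qubit gate that adds the geometric phases of many helpers. Our first doubling stage is a version of that gate, written with an identity of the kind used in Ref.~\cite{clinton}. The use of copies to strengthen a coupling appears in Ref.~\cite{eldredge}. The flags of Sec.~IV\,A are due to H{\o}yer and \v{S}palek \cite{hoyer}, and tests with $O(\log(1/\epsilon))$ random checks are also known \cite{hoyer,gosset}. Computing the flags with one loop and combining them with Yin's two-qubit gate gives an exact time $O(1/g)$. The doubling through Eq.~(\ref{mux}) improves this by a factor of order $n^{1/6}/\log n$.

The constants in our upper bounds are very large, and we claim no advantage from them for present register sizes. For three qubits, an elementary resonant variant of Ref.~\cite{waseem} is preferable. Reduce the couplings of SQUIDs 1 and 2 to $g/\sqrt3$ and $g$ by rapid sign changes. Transfer $\ket1_1\to\ket3_1$ and $\ket0_2\to\ket2_2$, and wait for $t=\sqrt3\pi/2g$. The input $11$ then emits a photon, while for $10$ the photon amplitude is proportional to $\sin(2gt/\sqrt3)=0$. Next exchange $0\leftrightarrow2$ and $1\leftrightarrow3$ in SQUID 1, $0\leftrightarrow3$ in SQUID 2, and $1\leftrightarrow2$ in SQUID 3. A wait of $\pi/g_3$ now changes the sign of the input $111$ only. Undoing the earlier operations completes $Q_\pi$ in at most $(1+\sqrt3)\pi/g$. For $g=3\times10^9\,{\rm s}^{-1}$ this is $2.9$~ns of cavity interaction, compared with $12.6$~ns in Ref.~\cite{waseem}. We do not claim that this sequence is optimal.

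In summary, the $n$-qubit phase gate for four-level SQUIDs in one resonator has minimum duration $\Theta(\log n/(g\sqrt n))$ at fixed error, and it can be made exact in a time $O(\log n/(gn^{1/6}))$. Unequal couplings are allowed, and the spare levels supply all the workspace. For polynomially small errors our upper and lower bounds differ by one factor of $\log n$. Whether the exponent $1/6$ of the exact gate can be raised to $1/2$ remains open.

\end{document}
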